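# Functional and relational higher-order logic: finite shapes and conservation without extensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order logic is formulated sometimes with all the simple types, and sometimes with only the relational types, which omit functions into individuals. Given extensionality, the first format is conservative over the second, since functions can be traded for their graphs. This paper settles the conservation problem without extensionality. It is shown that (i) every relational theory in the basic classical system $\mathsf H$ extends conservatively to all simple types, (ii) Classicism with all simple types is conservative over Bacon and Dorr's relational system, and (iii) the same holds for Bacon's system $\mathsf{HFE}$. No interpretation which turns every graph into a function can yield these results. The proof instead shows that, in presheaves on relational contexts, every simple type denotes a finite sum of representables. Each quantifier over functions thereby becomes a finite conjunction of relational quantifiers, in a way that respects $\beta\eta$-conversion and leaves relational terms unchanged.

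## 1. Introduction

Simple type theory has come down to us in two formats. In the *functional* format of Church [Chu40], one has a type $e$ of individuals, a type $t$ of propositions, and a type $A\to B$ for any types $A,B$. In the *relational* format [Ore59], every type other than $e$ is a type of relations, so that there is no type $e\to e$ or $t\to e$. In extensional mathematics the choice makes little difference, because a function can be replaced by its graph.

Much recent work drops extensionality, so as to distinguish propositions with the same truth-value and properties with the same instances. This work is divided between the two formats. Muskens [Mus07], Dorr [Dor16], and Bacon and Dorr [BD24] use relational types. Benzmüller, Brown and Kohlhase [BBK04], Bacon [Bac18], and Goodsell and Yli-Vakkuri [GY24] use functional types. To carry results from the second group to the first, one needs to know whether the extra types yield new relational theorems.

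There is a clear way in which they might. Quantifiers over $e\to e$ can be used to define properties of individuals, and these properties then fall under the relational quantifiers. Further, without extensionality the relational language can ask whether two such properties are identical, and can do so under lambda abstracts. Hence a translation which preserves only truth-values does not suffice.

This paper shows that there are nonetheless no new theorems. A *theory* is a set of formulas which contains the axioms and is closed under the rules of the system $\mathsf H$ of [BD24]. These are the classical laws of the connectives, quantifiers and identity, together with $\beta\eta$-conversion (see §2.2). The first result is proven in §4.1:

**Theorem 1.1** (Conservation for $\mathsf H$). *For every relational theory $L$ there is a functional theory $L^+$ whose relational formulas are exactly those of $L$.*

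Nothing is assumed about $L$, so the theorem applies whatever $L$ says about how finely propositions and properties are individuated. The best known strengthening of $\mathsf H$ is *Classicism* [BD24], which adds the rule of Equivalence: provably coextensive predicates are identical. Adding also the axiom of Functionality gives the system $\mathsf{HFE}$ of [Bac18]. These two principles acquire new instances when types are added, so Theorem 1.1 does not cover them. They are treated in §4.2 and §5:

**Theorem 1.2** (Conservation for Classicism). *If $L$ is closed under Equivalence, then so is $L^+$.*

**Theorem 1.3** (Conservation for $\mathsf{HFE}$). *Suppose that the relational theory $L$ is closed under Equivalence and contains Functionality. Then there is a functional theory which is closed under Equivalence, which contains Functionality at every type, and whose relational formulas are exactly those of $L$.*

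Taking $L$ to be the least theory of the relevant kind, one finds that the functional versions of $\mathsf H$, Classicism and $\mathsf{HFE}$ are conservative over their relational versions.

Interpreting functions by graphs would validate the following principle:
$$\forall R^{e\to e\to t}\,\big(\forall x\,\exists!y\,Rxy\to\exists f^{e\to e}\,\forall x\,Rx(fx)\big).\tag{Description}$$
The last result, proven in §6, shows that this route is closed:

**Theorem 1.4** (Non-conservation of Description). *Some relational sentence follows from Description in functional $\mathsf H$ but is not a theorem of relational $\mathsf{HFE}$.*

The proofs go in the opposite direction and admit very few functions. At type $e\to e$ they admit only the identity and the constant functions, so that $\forall f\,Xf$ is read as
$$X(\lambda x.x)\wedge\forall y\,X(\lambda x.y).$$
The central fact is that such a finite case distinction is available at every type (Theorem 3.3). This is so even at a type like $(e\to e)\to e\to e$, which has infinitely many closed normal forms.

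To my knowledge, conservation was previously available in two settings. One is the extensional setting just mentioned (see [Gal75] for a modal version of the graph method). The other is pure $\beta\eta$-equality, where Walsh [Wal26] proves conservation by way of the Church–Rosser theorem. He also announces an extension to Church's theory under Henkin's semantics, which is extensional. Normalization does not handle the logical constants, since a normal formula can contain a quantifier over $e\to e$. I take from [Wal26] the observation recorded as Proposition 2.3, which is the source of the finiteness.

The use of presheaves to add function types to a theory is due to Scott [Sco80]. The calculation in Theorem 3.3 adapts the calculation of exponentials of containers by Altenkirch, Levy and Staton [ALS10]. Related calculations appear in [FPT99] and [LV24].

Here is the plan. In §2 the two languages and their theories are defined. In §3 the presheaf interpretation is set up and the finiteness result is proven. In §4 it is used to prove Theorems 1.1 and 1.2. In §5 a second interpretation, carried out inside $L^+$, gives Theorem 1.3. In §6 Theorem 1.4 is proven and two questions are raised.

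## 2. The systems

### 2.1. Types and terms

**Definition 2.1** (Types). The *types* are generated from $e$ and $t$ by $\to$. Each type is uniquely of the form $A_1\to\cdots\to A_n\to b$, written $\vec A\to b$, with $n\ge0$ and $b\in\{e,t\}$. It is a *predicate type* if $b=t$, and it is *individual-valued* if $b=e$. The *relational types* are $e$ and the types $\vec\sigma\to t$ in which each $\sigma_i$ is relational.

**Definition 2.2** (Terms). Fix a set of non-logical constants of relational types. The *logical constants* are $\neg,\wedge,\vee,\to$ with their usual types, together with
$$\forall_A,\ \exists_A:(A\to t)\to t\qquad\text{and}\qquad {=_A}:A\to A\to t$$
for each type $A$. The *functional language* consists of the simply-typed lambda terms over all these constants. The *relational language* consists of those terms all of whose subterms have relational type. A *formula* is a term of type $t$.

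In each language, $\beta\eta$-equivalence is generated by the usual steps within that language. We write $\forall x\,P$ for $\forall_A(\lambda x.P)$, and likewise for $\exists$. We abbreviate $\forall p^t\,p$ by $\bot$ and $\neg\bot$ by $\top$. A conjunction or disjunction of one formula is that formula, and the empty conjunction is $\top$.

**Proposition 2.3** (Relational terms of type $e$; cf. [Wal26]). *Every relational term of type $e$ is a variable or a constant, and distinct such terms are not $\beta\eta$-equivalent.*

*Proof.* An abstract does not have type $e$. An application of type $e$ would have a subterm of a type $A\to e$, which is not relational. So relational terms of type $e$ contain no redexes, and there are no conversion steps between them. ∎

### 2.2. Theories

**Definition 2.4** (Theory). A *theory* in either language is a set of its formulas which contains all instances, in that language, of:

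- (PC) the classical tautologies;
- (UI) $\forall_AF\to FM$, and (EG) $FM\to\exists_AF$;
- (Ref) $M=M$, and (LL) $M=N\to(FM\to FN)$;
- ($\beta\eta$) $P\leftrightarrow Q$, where $P$ and $Q$ are $\beta\eta$-equivalent.

It must also be closed under these rules:

- (MP) from $P$ and $P\to Q$ infer $Q$;
- (Gen) from $P\to Q$ infer $P\to\forall x\,Q$, where $x$ is not free in $P$;
- (Inst) from $P\to Q$ infer $\exists x\,P\to Q$, where $x$ is not free in $Q$.

Ordinary classical reasoning with quantifiers and identity is available in any theory, and we use it freely. By (Gen), (UI) and ($\beta\eta$), theories are closed under substitution of terms for free variables.

**Definition 2.5** (Equivalence and Functionality). A theory is *closed under Equivalence* if it contains $F=G$ whenever it contains $F\vec x\leftrightarrow G\vec x$, where $\vec x$ is a possibly empty list of distinct variables not free in $F,G$.

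*Functionality* at the type $\vec A\to b$ is the formula
$$\forall\vec x\,(F\vec x=_bG\vec x)\to F=G.$$

The instances of Functionality are jointly equivalent to those of the more common one-argument form. The system $\mathsf H$ is the least theory, Classicism is the least theory closed under Equivalence, and $\mathsf{HFE}$ is the least theory which is closed under Equivalence and contains Functionality at all types of its language.

## 3. Values and their shapes

This section interprets the functional language in a structure built out of relational terms. No theory is involved yet.

### 3.1. Presheaves on relational contexts

A *context* $\Gamma$ is a finite list of distinct variables of relational type. For a relational type $\sigma$, let $\mathrm{Tm}_\sigma(\Gamma)$ be the set of relational terms of type $\sigma$ with free variables in $\Gamma$, taken up to $\beta\eta$-equivalence. A *substitution* $\theta:\Gamma'\to\Gamma$ assigns to each variable $x:\sigma$ of $\Gamma$ an element of $\mathrm{Tm}_\sigma(\Gamma')$.

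Contexts and substitutions form a category. Its products are the concatenations $\Gamma,\Delta$, where variables are renamed apart when necessary. If $\Delta$ is $x_1:\sigma_1,\dots,x_k:\sigma_k$, then $\forall\Delta$, $\exists\Delta$ and $\lambda\Delta$ bind all these variables, and $\Delta\to t$ is the relational type $\vec\sigma\to t$.

A *presheaf* $X$ consists of sets $X(\Gamma)$ with a functorial action of substitutions, written $a\mapsto a[\theta]$. We call the elements of $X(\Gamma)$ *values over* $\Gamma$, and we silently regard them as values over any larger context. The representable presheaf $y(\Gamma)$ sends $\Gamma'$ to the set of substitutions $\Gamma'\to\Gamma$. Thus $\mathrm{Tm}_\sigma$ is representable.

We use the following standard facts (see [LS86], [Sco80]):

- Presheaves form a cartesian closed category, with products and sums computed pointwise.
- Natural transformations $y(\Gamma)\to X$ correspond bijectively to elements of $X(\Gamma)$. This is the Yoneda lemma.
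- The exponential $X^{y(\Delta)}$ is the presheaf $\Gamma\mapsto X(\Gamma,\Delta)$.
- The interpretation of the simply-typed lambda calculus in a cartesian closed category respects $\beta\eta$-equivalence.

**Definition 3.1** (Domains). If $A$ is relational, let $D_A=\mathrm{Tm}_A$. If $A\to B$ is not relational, let $D_{A\to B}$ be the exponential of $D_B$ by $D_A$.

When $\sigma\to\tau$ is relational, the maps $M\mapsto Mx$ and $N\mapsto\lambda x.N$ are inverse bijections between $\mathrm{Tm}_{\sigma\to\tau}(\Gamma)$ and $\mathrm{Tm}_\tau(\Gamma,x:\sigma)$. Hence in this case too $D_{\sigma\to\tau}$ is an exponential, with syntactic application as its evaluation map. We write $F\cdot a$ for evaluation at all types. The universal property of exponentials then gives:

$(\ast)$ *The values $F$ in $D_{\vec A\to b}(\Gamma)$ correspond bijectively to the natural transformations $y(\Gamma)\times D_{A_1}\times\cdots\times D_{A_n}\to D_b$, with $F$ corresponding to $(\theta,\vec a)\mapsto F[\theta]\cdot\vec a$.*

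### 3.2. The finite shape theorem

**Definition 3.2** (Presentation). A *presentation* of $D_A$ consists of a finite non-empty set $S_A$ of *shapes* and, for each $s\in S_A$, a context $\Delta_s$ and a *generic value* $g_s\in D_A(\Delta_s)$. It is required that every $a\in D_A(\Gamma)$ is $g_s[\theta]$ for exactly one shape $s$ and exactly one $\theta:\Gamma\to\Delta_s$. We call $s$ the *shape* of $a$, and we call the terms making up $\theta$ the *components* of $a$.

A presentation is the same thing as an isomorphism $D_A\cong\coprod_{s\in S_A}y(\Delta_s)$. Substitution leaves the shape of a value unchanged and acts on its components.

Suppose that $D_{A_1},\dots,D_{A_n}$ have presentations. For a tuple of shapes $\vec s\in S_{A_1}\times\cdots\times S_{A_n}$, let $\Delta_{\vec s}$ be the concatenation of the $\Delta_{s_i}$. The *table* of $F\in D_{\vec A\to b}(\Gamma)$ is the finite family of relational terms
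$$F_{\vec s}\;=\;F\cdot g_{s_1}\cdots g_{s_n}\;\in\;\mathrm{Tm}_b(\Gamma,\Delta_{\vec s}).$$

**Theorem 3.3** (Finite shapes). *The domains $D_A$ have presentations with the following properties.*

1. *If $A$ is relational, there is one shape, and each value is its own sole component.*
2. *If $A=\vec A\to t$, there is one shape, and the components of $F$ are the terms $\lambda\Delta_{\vec s}.F_{\vec s}$.*
3. *If $A=\vec A\to e$, the shape of $F$ records, for each $\vec s$, whether $F_{\vec s}$ is a variable of $\Delta_{\vec s}$, and if so which one. The components of $F$ are the remaining entries of its table.*

*Proof.* We argue by induction on $A=\vec A\to b$. By the induction hypothesis and the distribution of products over sums,
$$y(\Gamma)\times D_{A_1}\times\cdots\times D_{A_n}\;\cong\;\coprod_{\vec s}y(\Gamma,\Delta_{\vec s}).$$
By $(\ast)$ and the Yoneda lemma, passing from a value to its table is therefore a bijection
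$$D_A(\Gamma)\;\cong\;\prod_{\vec s}\mathrm{Tm}_b(\Gamma,\Delta_{\vec s}),\tag{3.1}$$
and this bijection commutes with substitution for the variables of $\Gamma$.

First suppose $b=t$. Abstracting over $\Delta_{\vec s}$ identifies the right-hand side of (3.1) with $\prod_{\vec s}\mathrm{Tm}_{\Delta_{\vec s}\to t}(\Gamma)$. This presheaf is represented by a context with one variable of type $\Delta_{\vec s}\to t$ for each $\vec s$. That gives (2).

Second suppose $b=e$. Let $V_{\vec s}$ be the finite set of variables of type $e$ in $\Delta_{\vec s}$. By Proposition 2.3,
$$\mathrm{Tm}_e(\Gamma,\Delta_{\vec s})=V_{\vec s}\sqcup\mathrm{Tm}_e(\Gamma).$$
A substitution for the variables of $\Gamma$ fixes each element of the first summand and sends the second summand into the second summand. Let a shape be a function which assigns to each $\vec s$ either an element of $V_{\vec s}$ or a blank. There are finitely many shapes, and there is at least one. By (3.1), the values of a given shape correspond naturally to the ways of filling its blanks from $\mathrm{Tm}_e(\Gamma)$. They are thus represented by a context with one variable of type $e$ for each blank. That gives (3).

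Finally we check (1). If $A=e$, the table has one entry, which is the value itself. If $A$ is a relational predicate type, then by the induction hypothesis there is only one $\vec s$, and the generic values are distinct variables $\vec x$. The sole component of $F$ is then $\lambda\vec x.F\vec x$, which is $F$ up to $\eta$. ∎

We fix these presentations, along with an ordering of each set of shapes.

**Example 3.4** (Some low types). The type $e\to e$ has two shapes: that of the identity, with no components, and that of the constant functions, with one component of type $e$. The type $t\to e$ has only the constant functions. A value of type $(e\to e)\to t$ has two components: a proposition, which is its output on the identity, and a property of individuals, which gives its outputs on the constant functions.

### 3.3. Denotations

**Definition 3.5** (Values of the constants). A constant of relational type has itself as its value. For non-relational $A$, the values of $\forall_A$, $\exists_A$ and $=_A$ are given by
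$$\forall_A\cdot F=\bigwedge_{s\in S_A}\forall\Delta_s\,(F\cdot g_s),\qquad\exists_A\cdot F=\bigvee_{s\in S_A}\exists\Delta_s\,(F\cdot g_s),\tag{3.2}$$
$$({=_A})\cdot a\cdot a'=\begin{cases}\bigwedge_i(M_i=N_i)&\text{if $a,a'$ have the same shape, with components $\vec M,\vec N$,}\\ \bot&\text{otherwise.}\end{cases}\tag{3.3}$$

The right-hand sides are relational formulas which commute with substitution. So by $(\ast)$ they determine values over the empty context. By Theorem 3.3(1) and $\eta$, equations (3.2) and (3.3) also hold when $A$ is relational.

A *valuation* $\rho$ over $\Gamma$ assigns values over $\Gamma$, of the appropriate types, to finitely many variables of the functional language. It *covers* $M$ if it is defined on the free variables of $M$. In that case the cartesian closed structure provides a denotation $[\![M]\!]_\rho\in D_A(\Gamma)$, where $A$ is the type of $M$. Denotations commute with substitutions between contexts, they are invariant under $\beta\eta$-equivalence, and they satisfy
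$$[\![x]\!]_\rho=\rho(x),\qquad[\![MN]\!]_\rho=[\![M]\!]_\rho\cdot[\![N]\!]_\rho,\qquad[\![\lambda x.M]\!]_\rho\cdot a=[\![M]\!]_{\rho[x:=a]}.$$
In particular, the denotation of a functional formula is a relational formula, up to $\beta\eta$.

**Proposition 3.6** (Relational terms denote themselves). *If $M$ is a relational term, then $[\![M]\!]_\rho$ is the result $M[\rho]$ of substituting $\rho(x)$ for each free variable $x$ of $M$.*

*Proof.* We use induction on $M$. The cases of variables, constants and applications are immediate. For an abstract $\lambda x.N$, take $x$ fresh. By the induction hypothesis, $[\![\lambda x.N]\!]_\rho\,x=[\![N]\!]_{\rho[x:=x]}=N[\rho]$. Now abstract over $x$ and use $\eta$. ∎

## 4. Conservation for $\mathsf H$ and Classicism

Let $L$ be a relational theory. Since $L$ is closed under $\beta\eta$-equivalence, it makes sense to ask whether the denotation of a formula belongs to it.

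**Definition 4.1** (The extension $L^+$). A functional formula $P$ belongs to $L^+$ if $[\![P]\!]_\rho\in L$ for every context $\Gamma$ and every valuation $\rho$ over $\Gamma$ which covers $P$.

### 4.1. The axioms and rules of $\mathsf H$

*Proof of Theorem 1.1.* Suppose that $P$ is relational. By Proposition 3.6, its denotations are its substitution instances, and $P$ is one of these. Since $L$ is closed under substitution, $P\in L^+$ iff $P\in L$. It remains to show that $L^+$ is a theory.

*(PC) and ($\beta\eta$).* The connectives denote themselves, so an instance of a tautology denotes an instance of the same tautology. An instance of ($\beta\eta$) denotes a formula $Q\leftrightarrow Q$.

*(UI) and (EG).* Let $F\in D_{A\to t}(\Gamma)$ and $a\in D_A(\Gamma)$, where $a$ has shape $s$ and components $\vec M$. By naturality of evaluation,
$$F\cdot a=(F\cdot g_s)[\Delta_s:=\vec M].\tag{4.1}$$
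By (3.2), one conjunct of $\forall_A\cdot F$ is $\forall\Delta_s\,(F\cdot g_s)$, and in $L$ this implies (4.1). Dually, (4.1) implies one disjunct of $\exists_A\cdot F$.

*(Ref).* By (3.3), an instance denotes a conjunction of formulas $M_i=M_i$.

*(LL).* An instance denotes a formula $({=_A})\cdot a\cdot a'\to(F\cdot a\to F\cdot a')$. If $a$ and $a'$ have different shapes, the antecedent is $\bot$. Suppose that they have the same shape $s$, with components $\vec M$ and $\vec N$. By (4.1), the formula is
$$\bigwedge_i(M_i=N_i)\to\big((F\cdot g_s)[\Delta_s:=\vec M]\to(F\cdot g_s)[\Delta_s:=\vec N]\big).$$
This belongs to $L$ by one use of relational (LL) for each component.

*(MP).* Suppose that $P$ and $P\to Q$ are in $L^+$, and that $\rho$ covers $Q$. Every type has a shape. So after enlarging the context, we can extend $\rho$ by generic values until it covers $P$. This does not change the denotation of $Q$, which is then in $L$ by relational (MP).

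*(Gen).* Suppose that $P\to Q$ is in $L^+$ and that $x:A$ is not free in $P$. Let $\rho$ be a valuation over $\Gamma$ which covers $P\to\forall x\,Q$. For each $s\in S_A$, the valuation $\rho[x:=g_s]$ over $\Gamma,\Delta_s$ shows that $L$ contains
$$[\![P]\!]_\rho\to[\![Q]\!]_{\rho[x:=g_s]}.$$
The antecedent is over $\Gamma$, so relational (Gen) lets us prefix $\forall\Delta_s$ to the consequent. By (3.2), the conjunction of the resulting consequents is $[\![\forall x\,Q]\!]_\rho$.

*(Inst).* This is dual. For each shape $s$ one applies relational (Inst) to $[\![P]\!]_{\rho[x:=g_s]}\to[\![Q]\!]_\rho$, and then one takes the disjunction of the antecedents. ∎

**Remark 4.2** (The intuitionistic case). The reasoning carried out inside $L$ in this proof is intuitionistic. Hence Theorem 1.1 also holds when (PC) is restricted to intuitionistic tautologies in both languages.

### 4.2. The rule of Equivalence

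*Proof of Theorem 1.2.* Suppose that $F\vec x\leftrightarrow G\vec x$ is in $L^+$, where $F,G:\vec A\to t$ and the $\vec x$ are distinct and not free in $F,G$. Let $\rho$ cover $F$ and $G$, and let $f$ and $h$ be their denotations.

For each tuple of shapes $\vec s$, modify $\rho$ by sending each $x_i$ to $g_{s_i}$. The hypothesis then gives $(f_{\vec s}\leftrightarrow h_{\vec s})\in L$. Since $L$ is closed under Equivalence and $\beta$-conversion, it contains
$$\lambda\Delta_{\vec s}.f_{\vec s}=\lambda\Delta_{\vec s}.h_{\vec s}.$$
By Theorem 3.3(2) and (3.3), the conjunction of these identities is $[\![F=G]\!]_\rho$. ∎

### 4.3. What the extension says about functions

Let $U$ be the sentence $\forall x^e\,\forall y^e\,x=y$, which says that there is only one individual.

**Proposition 4.3.** *The theory $L^+$ contains:*

1. *the sentence $\forall f^{e\to e}\,(f=\lambda x.x\ \vee\ \exists y\,f=\lambda x.y)$;*
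2. *the formula $fx=fy$, where $f:A\to B$ with $A$ a predicate type and $B$ individual-valued;*
3. *the implication from $\neg U$ to Functionality at any individual-valued type;*
4. *Functionality at every predicate type, provided that $L$ contains Functionality.*

*Proof.* For (1), there is one conjunct for each shape in Example 3.4. At the shape of the identity the first disjunct is $\top$. At the constant shape, with component $z$, the second disjunct is $\exists y\,z=y$.

For (2), let $s_0$ be the unique shape of $A$. By Theorem 3.3(2), no variable of $\Delta_{s_0}$ has type $e$. The table of $f\cdot a$ is obtained from that of $f$ by substituting the components of $a$ for $\Delta_{s_0}$. But each entry of that table is a variable or constant of type $e$, so the substitution does nothing. Hence $f\cdot a$ does not depend on $a$, and we finish as for (Ref).

For (3) and (4), let $F,G\in D_{\vec A\to b}(\Gamma)$. By (3.2), the antecedent of Functionality denotes a formula equivalent in $L$ to
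$$\bigwedge_{\vec s}\forall\Delta_{\vec s}\,(F_{\vec s}=G_{\vec s}).\tag{4.2}$$
If $b=t$, then (4.2) and relational Functionality identify the corresponding components of $F$ and $G$. This proves (4).

Suppose $b=e$. If $F$ and $G$ have the same shape, then (4.2) directly identifies their components. If their shapes differ, then for some $\vec s$ one of the entries $F_{\vec s},G_{\vec s}$ is a variable $y$ of $\Delta_{\vec s}$, while the other is a variable or constant $N$ distinct from $y$. Then (4.2) implies $\forall y\,y=N$, which implies $U$. This proves (3). ∎

By (1), a consistent relational theory can never force the existence of a function on individuals other than the identity and the constants. This holds even if it contains arithmetic with a successor relation. (For the independence of description principles in the extensional setting, see [And72].)

The hypothesis $\neg U$ in (3) is needed. When there is just one individual, the identity and the constant function agree on every input, yet they have different shapes. The next section removes this defect.

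## 5. Conservation for $\mathsf{HFE}$

Throughout this section, $L$ is closed under Equivalence and contains Functionality. We reason inside $L^+$, so that "theorem" means member of $L^+$. By Theorem 1.2 and Proposition 4.3(4), we have Equivalence, and we have Functionality at predicate types.

It would not be enough to treat $U$ and $\neg U$ by separate interpretations. The rule of Equivalence must apply to the consequences of Functionality, and $U$ may be false but possibly true. We therefore collapse the individual-valued types exactly where $U$ holds.

### 5.1. Necessity and persistence

As in [Bac18] and [BD24], let $\Box P$ be $P=_t\top$. The next lemma collects facts familiar from those papers, with proofs for convenience.

**Lemma 5.1** (Modal facts). *If $P$ is a theorem, then so is $\Box P$. Further, the following are theorems:*

1. $\Box(P\to Q)\to(\Box P\to\Box Q)$ *and* $\Box P\to P$;
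2. $x=y\to\Box\,x=y$;
3. $\Box\forall\vec x\,(F\vec x\leftrightarrow G\vec x)\to F=G$;
4. $\forall x\,\Box P\to\Box\forall x\,P$.

*Proof.* For the first claim, apply Equivalence to $P\leftrightarrow\top$.

For (1), if $P=\top$ and $(P\to Q)=\top$, then $(\top\to Q)=\top$, and Equivalence gives $Q=(\top\to Q)$. The second formula follows from (LL). For (2), apply (LL) to $\Box\,x=x$.

For (3), let $E$ be $\forall\vec x\,(F\vec x\leftrightarrow G\vec x)$. Equivalence gives $\lambda\vec x.(F\vec x\wedge E)=\lambda\vec x.(G\vec x\wedge E)$. If $E=\top$, we may replace $E$ by $\top$ here, and by Equivalence the two sides are then identical to $F$ and $G$.

For (4), the antecedent and Functionality give $\lambda x.P=\lambda x.\top$. Hence $(\forall x\,P)=(\forall x\,\top)=\top$. ∎

Call $P$ *persistent* if $P\to\Box P$ is a theorem. Identities are persistent by (2), and hence so are all formulas $\Box P$. The sentence $U$ is persistent by (2) and (4). Conjunctions and disjunctions of persistent formulas are persistent. We repeatedly use the following consequence of the lemma:

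$(\dagger)$ *If $P$ is persistent and $P\to Q$ is a theorem, then so is $P\to\Box Q$.*

### 5.2. A logical relation

**Definition 5.2.** The formula $x\approx_Ay$ is defined by induction on $A$:

- if $A$ is individual-valued, it is $U\vee x=y$;
- if $A=\vec A\to t$, it is $\Box\forall\vec u\,\forall\vec v\,\big(\vec u\approx\vec v\to(x\vec u\leftrightarrow y\vec v)\big)$.

Here $\vec u\approx\vec v$ is the conjunction of the formulas $u_i\approx v_i$.

Each formula $x\approx y$ is persistent. Also $\exists x\,x\approx x$ is a theorem at every type: anything will do at an individual-valued type, and $\lambda\vec u.\top$ will do at a predicate type.

**Lemma 5.3** (Properties of $\approx$). *The following are theorems:*

1. $\approx$ *is symmetric and transitive;*
2. $x\approx_{A\to B}y\ \leftrightarrow\ \Box\forall u\,\forall v\,(u\approx_Av\to xu\approx_Byv)$;
3. $x\approx_Ay\leftrightarrow x=y$, *when $A$ is relational.*

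*Proof.* For (1), use induction on the type. Only transitivity at predicate types needs comment. Suppose $x\approx y$ and $y\approx z$. If $\vec u\approx\vec v$, then $\vec v\approx\vec v$ by the induction hypothesis, so $x\vec u$, $y\vec v$ and $z\vec v$ are materially equivalent. Now apply $(\dagger)$.

For (2), first let $B$ be a predicate type. The persistent formulas $x\approx y$ and $u\approx v$ together imply the formula under the box in $xu\approx yv$. Two uses of $(\dagger)$ then give the forward direction. Conversely, the right-hand side is persistent, and it implies the formula under the box in $x\approx y$.

Next let $B$ be individual-valued. For the forward direction, suppose $x\approx y$ and $u\approx v$. If $U$ holds, then $xu\approx yv$ trivially. Otherwise $x=y$, and either $u=v$ or Proposition 4.3(2) applies, according to the kind of type that $A$ is. In both cases $xu=yv$. Now apply $(\dagger)$.

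For the converse we may assume $\neg U$, so that $xu=yu$ whenever $u\approx u$. If $A$ is individual-valued, this covers every $u$. If $A$ is a predicate type, it covers some $u$, and hence every $u$ by Proposition 4.3(2). Proposition 4.3(3) then gives $x=y$.

For (3), use induction on $A$. At type $e$ it holds because $U$ implies $x=y$. At a predicate type, the induction hypothesis makes $x\approx y$ equivalent to $\Box\forall\vec u\,(x\vec u\leftrightarrow y\vec u)$. By Lemma 5.1(2)–(3), this is equivalent to $x=y$. ∎

We will restrict the quantifiers to those $x$ with $x\approx x$. To keep the use of Lemma 5.1(4), we need this restricted range to be, up to $\approx$, the image of a term.

**Lemma 5.4** (Retractions). *For each type $A$ there is a closed term $r_A:A\to A$ such that the following are theorems:*

1. $r_Ax\approx r_Ax$;
2. $x\approx x\to r_Ax\approx x$;
3. $x\approx y\to r_Ax=r_Ay$, *when $A$ is a predicate type.*

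*Proof.* If $A$ is individual-valued, let $r_A$ be the identity. For $A=\vec A\to t$ we use induction. Write $r\vec u$ for the list of the terms $r_{A_i}u_i$. Let $\hat u$ be obtained from this list by putting a fresh variable $k_i$ at each place where $A_i$ is individual-valued. Define
$$r_A\;=\;\lambda x.\lambda\vec u.\ \big(U\wedge\forall\vec k\;x\,\hat u\big)\vee\big(\neg U\wedge x(r\vec u)\big).$$

For (1), suppose $\vec u\approx\vec v$. At places of predicate type we have $r_{A_i}u_i=r_{A_i}v_i$, by the induction hypothesis (3). Under $\neg U$ we also have $u_i=v_i$ at the other places. Hence $r_Ax\vec u\leftrightarrow r_Ax\vec v$, whether or not $U$ holds. Now generalize and necessitate.

For (2), suppose $x\approx x$ and $\vec u\approx\vec v$. The induction hypothesis (2) and Lemma 5.3(1) give $r\vec u\approx\vec v$. Under $U$ we also have $\hat u\approx\vec v$ for all $\vec k$. In either case $r_Ax\vec u\leftrightarrow x\vec v$. Now generalize and apply $(\dagger)$.

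For (3), suppose $x\approx y$. For any $\vec u$ and $\vec k$, the lists $r\vec u$ and $\hat u$ are related to themselves, by the induction hypothesis (1). Hence $r_Ax\vec u\leftrightarrow r_Ay\vec u$ for all $\vec u$. By $(\dagger)$ and Lemma 5.1(3), we get $r_Ax=r_Ay$. ∎

### 5.3. The inner interpretation

For a functional term $M$, let $M^\sharp$ be the result of making the following replacements, for each non-relational $A$:
$$\forall_A\mapsto\lambda F.\forall x\,(x\approx x\to Fx),\qquad\exists_A\mapsto\lambda F.\exists x\,(x\approx x\wedge Fx),\qquad{=_A}\mapsto\lambda x.\lambda y.\,x\approx y.$$
Relational terms are unchanged. By Lemma 5.3(3), the unchanged quantifiers and identities are provably coextensive with the corresponding displayed terms. So we can reason about all types uniformly.

**Lemma 5.5** (Terms respect $\approx$). *If the free variables of $M$ are among $\vec x$, then $\vec x\approx\vec y\to M^\sharp\approx M^\sharp[\vec x:=\vec y]$ is a theorem.*

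*Proof.* We use induction on $M$. Variables are trivial, and constants of relational type are handled by Lemma 5.3(3). If $F\approx G$, then $F$ and $G$ hold of the same $x$ with $x\approx x$, so the new quantifiers are related to themselves. The new identity is related to itself by Lemma 5.3(1). Applications are handled by the forward direction of Lemma 5.3(2). Abstracts are handled by $(\dagger)$ and the backward direction. ∎

*Proof of Theorem 1.3.* Let $K$ be the set of functional formulas $P$ such that $\vec x\approx\vec x\to P^\sharp$ is a theorem, where $\vec x$ lists the free variables of $P$. Listing further variables would make no difference, since $\exists z\,z\approx z$ is a theorem at each type.

If $P$ is relational, then $P^\sharp$ is $P$, and $\vec x\approx\vec x$ is a theorem. So by Theorem 1.1 the relational formulas of $K$ are those of $L$.

*The set $K$ is a theory.* The translation preserves tautologies and $\beta\eta$-equivalence. Under the hypothesis $\vec x\approx\vec x$, Lemma 5.5 gives $M^\sharp\approx M^\sharp$ for every term $M$ with free variables among $\vec x$. This yields (UI), (EG) and (Ref). It also yields (LL), since $F^\sharp\approx F^\sharp$ and $M^\sharp\approx N^\sharp$ imply $F^\sharp M^\sharp\leftrightarrow F^\sharp N^\sharp$. The rule (MP) holds by the remark about further variables. For (Gen) and (Inst), move the hypothesis $x\approx x$ into the scope of the quantifier being introduced.

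*The theory $K$ is closed under Equivalence.* Suppose that $F\vec u\leftrightarrow G\vec u$ is in $K$. Assume $\vec x\approx\vec x$, where $\vec x$ lists the free variables of $F$ and $G$. If $\vec u\approx\vec v$, then $\vec u\approx\vec u$, and so $F^\sharp\vec u\leftrightarrow G^\sharp\vec u$. Since $G^\sharp\approx G^\sharp$, we also have $G^\sharp\vec u\leftrightarrow G^\sharp\vec v$. Generalizing and applying $(\dagger)$ gives $F^\sharp\approx G^\sharp$.

*The theory $K$ contains Functionality.* Let $F,G$ be variables of type $\vec A\to b$. Assume that $F\approx F$, that $G\approx G$, and that $F\vec u=G\vec u$ whenever $\vec u\approx\vec u$. We must derive $F\approx G$. By Lemma 5.4(1),
$$\forall\vec u\ F(r\vec u)=G(r\vec u).\tag{5.1}$$

First suppose $b=t$. By Lemma 5.1(2) and (4), formula (5.1) is persistent. If $\vec u\approx\vec v$, then $\vec u\approx r\vec u\approx\vec v$ by Lemma 5.4(2). Hence $F\vec u$, $F(r\vec u)$, $G(r\vec u)$ and $G\vec v$ are materially equivalent. We used only (5.1), $F\approx F$ and $G\approx G$, which are all persistent. So $(\dagger)$ gives $F\approx G$.

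Second suppose $b=e$. The lists $\vec u$ and $r\vec u$ differ, up to $\beta$, only at places of predicate type. By Proposition 4.3(2), formula (5.1) therefore gives $\forall\vec u\,F\vec u=G\vec u$. By Proposition 4.3(3), we obtain $U\vee F=G$, which is $F\approx G$. ∎

## 6. Description and the limits of conservation

*Proof of Theorem 1.4.* Consider the relational sentence
$$\forall x^e\,\forall y^e\,\forall z^e\,\forall X^{e\to t}\,\big(x\ne y\to\exists Y^{e\to t}\,(Yx=Xx\ \wedge\ Yy=Xz)\big).\tag{6.1}$$
To derive it from Description, suppose $x\neq y$. Apply Description to the relation which takes $y$ to $z$ and every other individual to itself. This gives $f$ with $fx=x$ and $fy=z$. By ($\beta\eta$) and (LL), the property $Y=\lambda u.X(fu)$ is as required.

To refute (6.1) in relational $\mathsf{HFE}$, we use a two-world model of the kind studied in [BD24]. Its upper level $E^1$ is the full extensional model over two individuals:
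$$E^1_e=\{\alpha,\gamma\},\qquad E^1_{\vec\sigma\to t}=\mathcal P\Big(\prod_iE^1_{\sigma_i}\Big),\qquad R\cdot d=\{\vec c:(d,\vec c)\in R\}.$$
Its lower level is
$$E^0_e=\{1,2,3\},\qquad E^0_{\vec\sigma\to t}=\mathcal P\Big(\prod_iE^0_{\sigma_i}\Big)\times E^1_{\vec\sigma\to t}.$$
Define surjections $d\mapsto d'$ from $E^0_\sigma$ to $E^1_\sigma$ by $1'=2'=\alpha$, $3'=\gamma$, and $(R,S)'=S$. Application at the lower level is $(R,S)\cdot d=(R\cdot d,\,S\cdot d')$. Call $R$ the *extension* of $(R,S)$, and call a proposition *true* if its extension is non-empty.

At the lower level, denotations are assigned as follows.

- A logical constant denotes the pair of its standard extension over $E^0$ and its upper-level denotation.
- A non-logical constant denotes an arbitrary $d$, and then denotes $d'$ at the upper level.
- Under an assignment $\rho$, the abstract $\lambda x.M$ has as its extension the tuples $(d,\vec c)$ such that $\vec c$ is in the extension of $M$ under $\rho[x:=d]$. Its second coordinate is its upper-level denotation under $\rho'$.

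By induction on terms, denotation commutes with $d\mapsto d'$. It follows, coordinate by coordinate, that $\beta$ and $\eta$ are valid.

The formulas true at both levels under all assignments thus form a theory. It is closed under Equivalence, since a lower-level predicate is determined by its extension together with its upper-level image. It contains Functionality, since if $F\cdot\vec d=G\cdot\vec d$ for all $\vec d$, then $F$ and $G$ have the same extension, and $F'=G'$ by surjectivity. So it includes relational $\mathsf{HFE}$.

However, (6.1) is false at the lower level. Take $x,y,z$ to be $1,2,3$, and take $X$ with $X'=\{\alpha\}$. Then $Y\cdot1=X\cdot1$ requires $\alpha\in Y'$, whereas $Y\cdot2=X\cdot3$ requires $\alpha\notin Y'$. ∎

So the functional types are harmless by themselves, but the assumption that every graph determines a function is a substantive claim about properties.

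We close with two questions which the method leaves open. The first arises because the number of shapes in Theorem 3.3 grows very quickly with the type.

**Question 6.1.** Is there an elementary bound on the length of the shortest relational proof of a formula in terms of the length of a functional proof of it?

The second arises because the domains $D_A$ are built from terms taken up to unrestricted $\beta\eta$-equivalence.

**Question 6.2.** Does Theorem 1.1 hold when $\beta$-conversion is restricted to non-vacuous abstracts, as in [Dor16]?
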